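\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thmu}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\muCZ}{\mu_{\operatorname{CZ}}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bB}{\mathcal B}
\newcommand{\eE}{\mathcal E}
\newcommand{\lL}{\mathcal L}
\newcommand{\tT}{\mathcal T}
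\newcommand{\bfA}{\mathbf A}
\newcommand{\bfD}{\mathbf D}
\newcommand{\bfL}{\mathbf L}
\newcommand{\bfc}{\mathbf c}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\dS}{\dot\Sigma}
\numberwithin{equation}{section}

\title[Automatic Transversality via the Maximum Principle]{Automatic
Transversality for Punctured Holomorphic Curves via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wendl's automatic transversality theorem for
$J$--holomorphic curves in $4$--dimensional symplectic cobordisms,
including its bounds on the kernel of the linearization. The curves may
have boundary, Morse-Bott punctures and critical points. Instead of
counting zeroes of solutions to the linearized equation, we multiply them
by solutions of the adjoint equation and apply the maximum principle to a
primitive of the product. No asymptotic formula for these solutions is
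needed, and critical points are dealt with by a density argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In an almost complex $4$--manifold, one can often tell that a
pseudoholomorphic curve is cut out transversely just by computing its
index. The prototype for this phenomenon was stated by Gromov \cite{Gro85}
and proved by Hofer, Lizan and Sikorav:

\begin{thmu}[\cite{HLS97}]
A closed immersed $J$--holomorphic curve of genus $g$ in an almost complex
$4$--manifold is regular whenever its index exceeds $2g-2$.
\end{thmu}

The same paper treats curves with boundary. Punctures were allowed in
\cite{HWZ99,Wen05}, and Ivashkovich and Shevchishin \cite{IS99} allowed
critical points for closed curves. Wendl \cite{Wen10} then proved a theorem
containing all of these cases, which also estimates the kernel of the
linearization when transversality fails.

Wendl's proof has two parts. The first bounds the kernel of a
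Cauchy-Riemann type operator on a line bundle by counting zeroes of its
solutions in the interior, on the boundary and at infinity. The count at
infinity relies on an asymptotic formula for solutions \cite{HWZ96a,Sie08}
and on the winding numbers of eigenfunctions \cite{HWZ95}. The second part
reduces the deformation problem to such an operator on the normal bundle,
by analyzing the tangential part of the linearization on Banach spaces of
vector fields with poles. For closed curves this reduction can also be done
with sheaves, see \cite{IS99} and \cite[Appendix~2.A]{DW23}. More recently,
Ji and Yao \cite{JY26} have found criteria for closed curves in higher
dimensions by $L^2$ methods; for the topological criterion in rank one they
appeal to \cite{HLS97}.

In this paper we prove Wendl's theorem in full, replacing each of the two
parts by a more elementary argument.

\subsection{The setting}
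\label{subsec:setting}

We work in the framework of \cite{Wen10}. Thus $(W,J)$ is an almost complex
$4$--manifold which, outside a compact set, consists of ends
$[0,\infty)\times M_+$ and $(-\infty,0]\times M_-$. The closed
$3$--manifolds $M_\pm$ carry stable Hamiltonian structures, with plane
fields $\xi_\pm$ and vector fields $X_\pm$. On the ends, $J$ is translation
invariant, sends the unit vector $\p_a$ of the first factor to $X_\pm$, and
restricts to a compatible complex structure on $\xi_\pm$. A totally real
surface $L\subset W$ is also given.

Let $(\Sigma,j)$ be a compact connected Riemann surface of genus $g$ with
$m\ge0$ boundary circles, let $\Gamma=\Gamma^+\sqcup\Gamma^-$ be a finite
set of interior points, and put $\dS=\Sigma\setminus\Gamma$. Near
$z\in\Gamma^\pm$ we use holomorphic coordinates $(s,t)\in\RR\times\RR/\ZZ$
with $\pm s\ge0$. We consider a non-constant $J$--holomorphic map
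$$
u:(\dS,j)\to(W,J),\qquad u(\p\Sigma)\subset L,
$$
which at each $z\in\Gamma^\pm$ is asymptotic to the cylinder over a
Morse-Bott periodic orbit $\gamma_z$ of $X_\pm$. A choice $\bfc$ of
\emph{asymptotic constraints} divides $\Gamma$ into a set $\Gamma_C$ of
punctures whose orbits are held fixed, and a set $\Gamma_U$ of punctures
whose orbits may move in their Morse-Bott families. For a sufficiently
small $\delta>0$, set $\bfc_z=\delta$ for $z\in\Gamma_C$ and
$\bfc_z=-\delta$ for $z\in\Gamma_U$.

In a unitary trivialization $\Phi$ of $\xi_\pm$ along $\gamma_z$, the
linearized flow solves $\dot\Psi=iS_z(t)\Psi$ for a loop $S_z$ of real
symmetric matrices. The \emph{asymptotic operator} at $z$ is
$\bfA_z=-i\p_t-S_z$. We absorb the sign of the puncture into the
Conley-Zehnder index by writing
\begin{equation}
\label{eqn:muz}
\mu_z(\epsilon)=\pm\muCZ(\bfA_z\pm\epsilon),\qquad z\in\Gamma^\pm,
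\end{equation}
for all $\epsilon\in\RR$ such that $\bfA_z\pm\epsilon$ is nondegenerate,
i.e.~has trivial kernel. Let $\Gamma_0(\bfc)$ be the set of punctures at
which $\mu_z(\bfc_z)$ is even.

Suppose $E\to\dS$ is a complex vector bundle with a trivialization $\Phi$
on the ends and a totally real subbundle $\Lambda\subset E|_{\p\Sigma}$.
Extend $\Phi$ by any trivialization over $\p\Sigma$, and combine the
relative Chern number with the boundary Maslov index:
$$
\deg(E,\Lambda):=2c_1^\Phi(E)+\mu^\Phi(E,\Lambda).
$$
This is the relative first Chern number of the double of $E$ along
$\p\Sigma$. It is additive in exact sequences, and it is even if $\Lambda$
is orientable or $\p\Sigma=\emptyset$. For $E=u^*TW$ we take
$\Lambda=(u|_{\p\Sigma})^*TL$ and trivialize the ends by $\p_a$ and $\Phi$.
The \emph{index} and the \emph{normal first Chern number} of $u$ are then
defined by
\begin{align}
\ind(u;\bfc)&=-\chi(\dS)+\deg(u^*TW,\Lambda)+\sum_{z\in\Gamma}\mu_z(\bfc_z),
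\label{eqn:index}\\
2c_N(u;\bfc)&=\ind(u;\bfc)-2+2g+m+\#\Gamma_0(\bfc).
\label{eqn:cN}
\end{align}
Let $Z(du)$ denote the sum of the orders of vanishing of $du$, where
boundary points count with weight $\frac12$. Finally, $u$ is called
\emph{regular} if the linearization $D\db_J(j,u)$ of the Cauchy-Riemann
equation in both $j$ and $u$ is surjective. The kernel of this operator
contains the Lie algebra $\aut(\dS,j)$ of the automorphism group of the
domain. Details are recalled in \S\ref{subsec:setup} and
\S\ref{subsec:normal}.

\subsection{The transversality theorem}

For $c\in\RR$ and $G\ge0$, let $K(c,G)$ be the least value of $k+l$ over
all integers $k,l\ge0$ such that
$$
k\le G,\qquad 2k+l>2c,\qquad \text{$l$ is even if $\p\Sigma=\emptyset$}.
$$
In particular $K(c,G)=0$ for $c<0$.

\begin{thm}[Wendl {\cite[Theorem~1]{Wen10}}]
\label{thm:main}
Let $u$ be as above, and abbreviate $I=\ind(u;\bfc)$, $c_N=c_N(u;\bfc)$,
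$Z=Z(du)$ and $G=\#\Gamma_0(\bfc)$. If
$$
I>c_N+Z,
$$
then $u$ is regular. Whether or not this inequality holds, the dimension
$d$ of $\ker D\db_J(j,u)/\aut(\dS,j)$ satisfies
\begin{align}
2Z&\le d\le 2Z+K(c_N-Z,G),\label{eqn:bound1}\\
I&\le d\le I+K(c_N+Z-I,G).\label{eqn:bound2}
\end{align}
\end{thm}

\begin{remark}
In \cite{Wen10}, \eqref{eqn:bound1} is stated for $I\le2Z$ and
\eqref{eqn:bound2} for $I\ge2Z$. We have no need to separate these cases.
\end{remark}

\subsection{Outline of the proof}

Consider first a Cauchy-Riemann type operator $\bfD$ on a line bundle over
a closed surface. If $v$ lies in its kernel and $\theta$ in the kernel of
its adjoint, then $\Im(\theta v)$ is a closed $1$--form whose local
primitives obey the maximum principle. It therefore cannot be exact unless
$v$ or $\theta$ is zero. So if $\bfD$ is not surjective, its kernel embeds
in $H^1(\Sigma;\RR)$, and its index, being even, is at most $2g-2$. This is
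the criterion of Hofer, Lizan and Sikorav.

In \S\ref{sec:linear} we run the same argument in the presence of boundary
and punctures, using relative cohomology. The only new issue is that a
primitive might attain its maximum at a puncture. In that case we cut out a
disk around the puncture along a level curve. The argument itself shows
that $\bfD$ has index zero on this disk, so the puncture must have even
Conley-Zehnder index. This explains why only even punctures appear in the
theorem.

In \S\ref{sec:normal} we pass to the normal bundle by comparing cokernels,
whereas \cite{Wen10} computes the tangential kernel. Varying $j$ produces
every tangential form supported away from the critical points. These forms
are dense and the image of a Fredholm operator is closed, so the image
contains all tangential forms.

The analytic input is the index formula, local elliptic theory and Hopf's
maximum principle, as listed in \S\ref{subsec:general}, together with the
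setup required to state the theorem. We use no asymptotic formula for
solutions of the linear equation, no winding numbers of eigenfunctions, no
count of zeroes other than those of $du$, and no spaces of sections with
poles.

Several of the ideas have a history. The closed form $\Im(\theta v)$ is
classical in the theory of Bers and Vekua \cite{Ber56,Vek62}, and a form of
the same kind underlies the Weierstrass representation in \cite{PP98}.
Bounding dimensions by a multiplication map without zero divisors is the
method of the usual proof of Clifford's theorem
\cite[Chapter~III]{ACGH85}. Shifting indices by exponential weights is
standard, see \cite{HWZ99,Wen10}. The generalized normal bundle and the
statement of Proposition~\ref{prop:coker} come from \cite{IS99,Wen10}. To
my knowledge, Proposition~\ref{prop:periods}, with its treatment of the
punctures, and the proof of Proposition~\ref{prop:coker} have not appeared
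before.

\section{Cauchy-Riemann type operators and their periods}
\label{sec:linear}

\subsection{Generalities}
\label{subsec:general}

Let $E\to\dS$ be a complex vector bundle of rank $n$, trivialized on the
ends, with a totally real subbundle $\ell\subset E|_{\p\Sigma}$. Write
$\db=\p_s+i\p_t$ in holomorphic coordinates $s+it$. A \emph{Cauchy-Riemann
type operator} $\bfD$ takes sections of $E$ to sections of
$\overline{\Hom}_\CC(T\dS,E)$ and has the local form
$$
(\bfD v)(\p_s)=\db v+Sv,
$$
with $S$ a smooth function whose values are real linear maps of $\CC^n$. We
assume that $\bfD$ is \emph{asymptotic} at each puncture to an operator
$\bfA_z=-i\p_t-S_z$. This means that $S(s,\cdot)$ converges uniformly on
that end to the smooth loop $S_z$ of symmetric matrices. Define $\mu_z$ by
\eqref{eqn:muz}.

Fix $p>2$. Given weights $\epsilon=(\epsilon_z)_{z\in\Gamma}$, the spaces
$W^{1,p,\epsilon}$ and $L^{p,\epsilon}$ consist of the sections that become
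of class $W^{1,p}$ or $L^p$ after multiplication by $e^{\epsilon_z|s|}$ on
each end. A subscript $\ell$ imposes boundary values in $\ell$. We regard
$\bfD$ as an operator
\begin{equation}
\label{eqn:weighted}
\bfD:W^{1,p,\epsilon}_\ell(E)\to
L^{p,\epsilon}\big(\overline{\Hom}_\CC(T\dS,E)\big).
\end{equation}
Multiplication by the weight function conjugates it to a Cauchy-Riemann
type operator on unweighted spaces, asymptotic to $\bfA_z\pm\epsilon_z$ at
$z\in\Gamma^\pm$. We shall use four standard facts.

\begin{enumerate}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\item \emph{Index formula}
(\cite{Sch95}, \cite[Appendix~C]{MS12}, \cite{Wen05}).
If every $\bfA_z\pm\epsilon_z$ is nondegenerate, then \eqref{eqn:weighted}
is Fredholm and
\begin{equation}
\label{eqn:RR}
\ind\bfD=n\chi(\dS)+\deg(E,\ell)+\sum_{z\in\Gamma}\mu_z(\epsilon_z).
\end{equation}

\item \emph{Conley-Zehnder index} (\cite{RS95}, \cite[\S2.4]{Sal99}).
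The spectrum of $\bfA_z$ is discrete and unbounded in both directions. The
function $\mu_z$ is locally constant where it is defined, and drops by
$\dim\ker(\bfA_z\pm\epsilon)$ as its argument increases past $\epsilon$. If
$n=1$ and $\bfA=-i\p_t-S$ is nondegenerate, then $\muCZ(\bfA)$ is odd if
and only if $\det(1-\Psi(1))>0$, where $\dot\Psi=iS\Psi$ and $\Psi(0)=1$.

\item \emph{Local elliptic theory} (\cite[\S2.3, Appendices~B and~C]{MS12}).
Weak solutions of a Cauchy-Riemann type equation with smooth right hand
side and totally real boundary condition are smooth up to the boundary. A
solution of $\db v+Sv=0$ on a connected open set has isolated zeroes unless
it vanishes identically. On a compact subset it satisfies
$\sup|v|\le C\|v\|_{L^r}$ for $1<r<\infty$, where $C$ depends only on the
two sets, $r$ and $\sup|S|$.

\item \emph{Hopf's maximum principle} (\cite[Theorem~3.5]{GT01}).
If a $C^2$ function on a planar domain solves $\Delta f+B\cdot\nabla f=0$
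with $B$ bounded, and attains its maximum or minimum in the interior, then
it is constant.
\end{enumerate}

The next lemma is also known, as it follows from \cite[\S3]{HWZ95}, but a
direct proof is short.

\begin{lemma}
\label{lemma:even}
If $n=1$ and $\mu_z(0)$ is defined and even, then there are weights
$\epsilon'>0>\epsilon''$ with $\mu_z(\epsilon')=\mu_z(0)-1$ and
$\mu_z(\epsilon'')=\mu_z(0)+1$.
\end{lemma}

\begin{proof}
Eigenfunctions solve a linear ODE in $\RR^2$, so every jump of $\mu_z$ has
size $1$ or $2$. By (B), it is enough to show that $\mu_z$ is odd on both
sides of a jump of size $2$. Suppose then that $\bfA=-i\p_t-S$ has a
$2$--dimensional kernel, and let $\Psi_\epsilon$ be the symplectic path
belonging to $\bfA+\epsilon$. Then $\Psi_0(1)=1$, and variation of
constants gives
$$
\Psi_\epsilon(1)=1-\epsilon\,iR+O(\epsilon^2),\qquad
R=\int_0^1\Psi_0^T\Psi_0\,dt>0.
$$
Hence $\det(1-\Psi_\epsilon(1))=\epsilon^2\det R+O(\epsilon^3)$ is positive
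for small $\epsilon\ne0$.
\end{proof}

\subsection{The period pairing on a line bundle}
\label{subsec:pairing}

Until the end of \S\ref{sec:linear}, we assume that $n=1$, that all
$\bfA_z$ are nondegenerate, and that $\bfD$ acts on unweighted spaces. Call
$z$ \emph{even} or \emph{odd} according to the parity of $\mu_z(0)$, and
let $\Gamma_0$ be the set of even punctures.

With $1/p+1/q=1$, the dual of the target of $\bfD$ is the space of
$E^*$--valued $(1,0)$--forms $\theta$ of class $L^q$, under the pairing
$\Im\int\theta\wedge\eta$. Denote the annihilator of $\im\bfD$ by
$\ker\bfD^*$, so that $\dim\ker\bfD^*=\dim\coker\bfD$. Locally we write
$$
(\bfD v)(\p_s)=\db v+av+b\bar v,\qquad \theta=w\,(ds+i\,dt),
$$
with complex functions $a,b,w$. Then $\Im(\theta\wedge\bfD v)$ is
$-2\,ds\wedge dt$ times
$$
\Re\big(w(\db v+av+b\bar v)\big)
=\Re\db(vw)-\Re\big(v(\db w-aw-\bar b\bar w)\big),
$$
and the real $1$--form $\Im(\theta v)$ satisfies
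\begin{equation}
\label{eqn:dsigma}
d\,\Im(\theta v)=\Re\db(vw)\,ds\wedge dt.
\end{equation}
By (C) and Stokes' theorem, $\ker\bfD^*$ therefore consists precisely of
the smooth forms $\theta$ of class $L^q$ such that
\begin{equation}
\label{eqn:adjoint}
\db w=aw+\bar b\bar w,\qquad
\Im(\theta v)|_{T\p\Sigma}=0\ \text{ for all $v\in\ell$}.
\end{equation}

\begin{lemma}
\label{lemma:form}
Let $v\in\ker\bfD$ and $\theta\in\ker\bfD^*$ both be nonzero, and put
$\sigma=\Im(\theta v)$. Then:
\begin{enumerate}
\item $\sigma$ is closed and vanishes on $T\p\Sigma$.
\item No local primitive of $\sigma$ has a local extremum at a point of
$\dS\setminus\p\Sigma$.
\item Near each puncture, $\sigma$ has a primitive that extends
continuously over the puncture.
\end{enumerate}
\end{lemma}

\begin{proof}
The equations for $v$ and $w$ give
\begin{equation}
\label{eqn:product}
\db(vw)=\bar b\,v\bar w-b\,\bar vw.
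\end{equation}
The right hand side is purely imaginary, so (1) follows from
\eqref{eqn:dsigma} and \eqref{eqn:adjoint}.

If $df=\sigma$, then $vw=\p_tf+i\p_sf$, and \eqref{eqn:product} yields
$$
|\Delta f|=|\Im\db(vw)|\le2|b|\,|\nabla f|.
$$
Thus $\Delta f+B\cdot\nabla f=0$ for the locally bounded vector field
$B=-\Delta f\,\nabla f/|\nabla f|^2$, taken to be zero where $\nabla f=0$.
By (D), a local extremum would make $vw$ vanish on an open set. This is
impossible since both factors have isolated zeroes, which proves (2).

For (3), consider an end. There $a$ and $b$ are bounded, so (C) gives
$$
M_k:=\sup_{k\le|s|\le k+1}|vw|\le C\,\|v\|_{L^p(N_k)}\|w\|_{L^q(N_k)},
$$
where $N_k=\{k-1<|s|<k+2\}$ and $C$ does not depend on $k\ge1$. H\"older's
inequality implies $\sum M_k<\infty$. The integral of $\sigma$ over
$\{s\}\times S^1$ is independent of $s$ and tends to zero, so it vanishes
and $\sigma$ has a primitive on the end. The oscillation of this primitive
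on $\{|s|\ge k\}$ is at most $2\sum_{k'\ge k}M_{k'}$, which tends to zero.
\end{proof}

By the lemma, $\Im(\theta v)$ can be integrated along any path in the
compact surface $\Sigma$, even one that ends at a puncture. The integral is
invariant under homotopies with fixed end points and vanishes for paths in
$\p\Sigma$. For each subset $\Gamma'\subset\Gamma$, these periods define a
bilinear map
$$
P_{\Gamma'}:\ker\bfD\times\ker\bfD^*\to H^1(\Sigma,\p\Sigma\cup\Gamma';\RR).
$$

\begin{prop}
\label{prop:periods}
If $v\in\ker\bfD$ and $\theta\in\ker\bfD^*$ are nonzero, then
$P_{\Gamma_0}(v,\theta)\ne0$. Consequently, if one of the spaces $\ker\bfD$
and $\coker\bfD$ is nontrivial, then the other has dimension at most
$$
\beta:=\dim H^1(\Sigma,\p\Sigma\cup\Gamma_0;\RR)=
\begin{cases}
2g&\text{if $m=\#\Gamma_0=0$,}\\
2g-1+m+\#\Gamma_0&\text{otherwise.}
\end{cases}
$$
\end{prop}

\begin{proof}
Suppose that $P_{\Gamma'}(v,\theta)=0$ for some $\Gamma'\subset\Gamma$.
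Then $\Im(\theta v)=df$ for a continuous function $f:\Sigma\to\RR$ that is
smooth on $\dS$ and constant on $\p\Sigma\cup\Gamma'$. Since $f$ is not
constant, we may assume, after replacing $v$ by $-v$ if necessary, that its
maximum is not attained on $\p\Sigma\cup\Gamma'$. By
Lemma~\ref{lemma:form}(2),
\begin{equation}
\label{eqn:max}
\text{$f$ attains its maximum only at points of $\Gamma\setminus\Gamma'$.}
\end{equation}

\textbf{Step~1}: For $\Gamma'=\Gamma$ this is absurd, so $P_\Gamma$ is
injective in each variable when the other is fixed and nonzero. In
particular, if $\dS$ is a disk with one puncture, then $P_\Gamma$ takes
values in a $1$--dimensional space. Hence \emph{on a once-punctured disk,
an operator with nontrivial kernel and nontrivial cokernel has index zero},
both spaces having dimension $1$.

\textbf{Step~2}: Now let $\Gamma'=\Gamma_0$. By \eqref{eqn:max}, $f$
attains its maximum at an odd puncture $z$. Choose a closed disk
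$V\subset\Sigma\setminus\p\Sigma$ centered at $z$ and containing no other
puncture. Again by \eqref{eqn:max}, we can choose a regular value $r$ of
$f|_{\dS}$ with
$$
\max_{\p V}f<r<f(z).
$$
Then $V\cap f^{-1}(r)$ is a nonempty union of smooth circles. Let
$U\subset V$ be the disk bounded by one of them. It contains $z$, since
otherwise $f|_U$ would have an interior extremum, contrary to
Lemma~\ref{lemma:form}(2).

Along $\p U$ we have $df\ne0$ and thus $v\ne0$. Let $\bfD_U$ be the
restriction of $\bfD$ to $U\setminus\{z\}$, with the boundary condition
$\ell_U:=\RR v|_{\p U}$. Its kernel contains $v$. Since $\Im(\theta v)=df$
vanishes on $T\p U$, \eqref{eqn:adjoint} shows that $\ker\bfD_U^*$ contains
$\theta$. Step~1 and the index formula now give
$$
0=\ind\bfD_U=\deg(E|_{U\setminus\{z\}},\ell_U)+\mu_z(0).
$$
The degree is even because $v$ orients $\ell_U$. So $z$ is even, a
contradiction.
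\end{proof}

\subsection{Dimension bounds}

We can now recover the linear estimates of \cite[Proposition~2.2]{Wen10}.
Define $c(\bfD)\in\frac12\ZZ$ by
$$
2c(\bfD)=\ind\bfD-2+2g+m+\#\Gamma_0.
$$

\begin{cor}
\label{cor:bounds}
We have
$$
\dim\ker\bfD\le K\big(c(\bfD),\#\Gamma_0\big),\qquad
\dim\coker\bfD\le K\big(c(\bfD)-\ind\bfD,\#\Gamma_0\big).
$$
\end{cor}

\begin{proof}
Let $h$ be one of the two dimensions and $h^*$ the other, and define $x$ by
$$
2x=h-h^*-2+2g+m+\#\Gamma_0.
$$
In either case the claim is that $h\le K(x,\#\Gamma_0)$. So we must show
that $h\le k+l$ for all integers $k,l\ge0$ with $k\le\#\Gamma_0$ and
$2k+l>2x$, where $l$ is even if $m=0$.

Take first $k=0$, and assume $h>0$, as otherwise there is nothing to prove.
Proposition~\ref{prop:periods} gives $h^*\le\beta$. If $m>0$, this says
that $h\le2x+1\le l$. If $m=0$, it implies $h\le2x+2$. In the latter case
\eqref{eqn:RR} shows that $\ind\bfD\equiv\#\Gamma_0\pmod2$, so $2x$ is
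even, and again $h\le l$.

For general $k$, select $k$ even punctures and give them weights from
Lemma~\ref{lemma:even}: positive ones if $h=\dim\ker\bfD$, and negative
ones if $h=\dim\coker\bfD$. Call the weighted operator $\bfD_1$, and mark
its invariants, computed after conjugating away the weights, with the
subscript~$1$. It has $k$ fewer even punctures, and
$h_1-h_1^*=h-h^*-k$ by \eqref{eqn:RR}. Thus $2x_1=2x-2k<l$, and the case
already treated gives $h_1\le l$.

Moreover $h^*\le h_1^*$. For negative weights this holds because
$\ker\bfD\subset\ker\bfD_1$. For positive weights the target of $\bfD_1$ is
densely included in that of $\bfD$, so restriction embeds the annihilator
of $\im\bfD$ in the annihilator of $\im\bfD_1$. We conclude that
$$
h=h_1+k+h^*-h_1^*\le l+k. \qedhere
$$
\end{proof}

\begin{remark}
Proposition~\ref{prop:periods} says slightly more than the corollary. For
example, if $\bfD$ has index zero on a sphere with four holes and no
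punctures, the corollary gives $\dim\ker\bfD\le3$. Equality is impossible:
since $\beta=3$, the determinant of $P_{\Gamma_0}(v,\cdot)$ would be an odd
function of $v\in\RR^3\setminus\{0\}$ without zeroes.
\end{remark}

\section{The normal operator of a holomorphic curve}
\label{sec:normal}

\subsection{Functional analytic setup}
\label{subsec:setup}

Here we recall the definition of $D\db_J(j,u)$, which is the standard one
(cf.~\cite{Bou02}, \cite[\S3.2]{Wen10}). Let $\bfD_u$ be the Cauchy-Riemann
type operator on $u^*TW$ obtained by linearizing $du+J\circ du\circ j$
in~$u$.

Since the orbits are Morse-Bott, $u$ converges to its asymptotic cylinders
exponentially with all derivatives \cite{HWZ96b,Bou02}; this is what allows
the problem to be posed in weighted spaces. We take $\delta$ to be smaller
than $2\pi$, than the rates of convergence, and than the absolute values of
all nonzero eigenvalues of the $\bfA_z$. Far out on each end, $u^*TW$ has a
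complex frame $(\p_su,e)$, where $e$ is a unit section of $u^*\xi_\pm$ that
converges in the same manner to the trivialization $\Phi$. In this frame
$\bfD_u$ is asymptotic to $(-i\p_t)\oplus\bfA_z$, with exponentially
convergent coefficients. The domain and target of $\bfD_u$ are
$$
T_u\bB=W^{1,p,\delta}_\Lambda(u^*TW)\oplus V_\Gamma\oplus X_\Gamma,\qquad
\eE=L^{p,\delta}\big(\overline{\Hom}_\CC(T\dS,u^*TW)\big).
$$
The space $V_\Gamma$ is spanned by $\p_su$ and $\p_tu$, cut off so as to be
supported in a single end, and has dimension $2\#\Gamma$. The space
$X_\Gamma$ consists of sums of cutoffs of the sections $\eta(t)e$, for
$\eta\in\ker\bfA_z$ and $z\in\Gamma_U$. By (B),
\begin{equation}
\label{eqn:X}
\sum_{z\in\Gamma}\mu_z(\delta)+\dim X_\Gamma=\sum_{z\in\Gamma}\mu_z(\bfc_z).
\end{equation}

Next, let $\mathcal Y$ be the space of $W^{1,p}$ vector fields on $\Sigma$
that are tangent to $\p\Sigma$ and vanish on $\Gamma$. Their Lie
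derivatives are given by $\lL_Yj=j\,\bfD^\Sigma Y$, where $\bfD^\Sigma$ is
the standard Cauchy-Riemann operator of $T\Sigma$. The kernel of
$Y\mapsto\lL_Yj$ on $\mathcal Y$ is $\aut(\dS,j)$. A \emph{Teichm\"uller
slice} is a finite dimensional family $\tT$ of smooth complex structures
through $j$, all equal to $j$ near $\Gamma$, such that\footnote{In
\cite{Wen10} the second summand is written as $\bfD^\Sigma\mathcal Y$,
which is the same space when $\p\Sigma=\emptyset$. In general it is
\eqref{eqn:slice} that makes $\tT$ a chart for Teichm\"uller space, as is
intended there. The two spaces have the same finite codimension, so one may
also choose a slice satisfying both conditions.}
\begin{equation}
\label{eqn:slice}
L^p\big(\overline{\End}_\CC(T\Sigma)\big)
=T_j\tT\oplus\{\lL_Yj\ |\ Y\in\mathcal Y\}.
\end{equation}
Fix any such slice. The full linearization is
$$
\bfL:=D\db_J(j,u):T_j\tT\oplus T_u\bB\to\eE,\qquad
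\bfL(y,v)=J\circ du\circ y+\bfD_uv.
$$

Its index is read off from \eqref{eqn:RR}. At each puncture, the summand
$-i\p_t$ with weight $\delta$ contributes $-1$ and $V_\Gamma$ contributes
$2$, so by \eqref{eqn:X} and \eqref{eqn:index},
$\ind\bfD_u=\ind(u;\bfc)+3\chi(\dS)+\#\Gamma$. The index of $\bfD^\Sigma$
on $\mathcal Y$ is
$$
\dim\aut(\dS,j)-\dim\tT=3\chi(\Sigma)-2\#\Gamma=3\chi(\dS)+\#\Gamma.
$$
Thus $\bfL$ is Fredholm of index $\ind(u;\bfc)+\dim\aut(\dS,j)$, and the
number $d$ in Theorem~\ref{thm:main} is
\begin{equation}
\label{eqn:d}
d=\ind(u;\bfc)+\dim\coker\bfL.
\end{equation}

We need one further identity. If $\varphi_\tau$ is the local flow of a
smooth vector field $Y$, then $u\circ\varphi_\tau$ is holomorphic for the
complex structure $\varphi_\tau^*j$. Differentiating at $\tau=0$ gives
\begin{equation}
\label{eqn:reparam}
\bfD_u\big(du(Y)\big)=-J\circ du\circ\lL_Yj
\end{equation}
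in the interior, and by continuity up to the boundary. In particular,
$Y\mapsto(0,du(Y))$ embeds $\aut(\dS,j)$ in $\ker\bfL$.

\subsection{The generalized normal bundle}
\label{subsec:normal}

The orders in $Z(du)$ are defined as follows \cite{IS99,Wen10}. In local
holomorphic coordinates $\zeta=s+it$, \eqref{eqn:reparam} shows that
$\bfD_u$ annihilates both $\p_su$ and $J\p_su$. So $\p_su$ is holomorphic
for the holomorphic structure on $u^*TW$ defined by the complex linear part
of $\bfD_u$. At a boundary point one uses a holomorphic frame that spans
$\Lambda$ along the boundary, and applies Schwarz reflection. In either
case, near a zero of $du$ of order $k$ placed at $\zeta=0$,
\begin{equation}
\label{eqn:local}
\p_su=\zeta^kF(\zeta),
\end{equation}
where $F$ is a smooth nowhere vanishing section with boundary values in
$\Lambda$. As $u$ is immersed near the punctures, the set $\Crit(u)$ of
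these zeroes is finite.

By \eqref{eqn:local}, the image of $du$ extends over $\Crit(u)$ to a smooth
complex line bundle $T_u\subset u^*TW$, which meets $\Lambda$ in a real
line bundle $\ell^T$. Define
$$
N_u=u^*TW/T_u,\qquad \ell^N=\Lambda/\ell^T\subset N_u|_{\p\Sigma},
$$
and let $\pi:u^*TW\to N_u$ be the projection. On the ends we trivialize
$T_u$ by $\p_su$ and $N_u$ by $\pi(e)$.

The double of the bundle map $du:T\dS\to T_u$ respects the trivializations
at infinity and, by \eqref{eqn:local}, has zeroes of total order $2Z(du)$.
Since $\deg(T\dS,T\p\Sigma)=2\chi(\dS)$, we obtain
$\deg(T_u,\ell^T)=2\chi(\dS)+2Z(du)$, and therefore
\begin{equation}
\label{eqn:degN}
\deg(N_u,\ell^N)=\deg(u^*TW,\Lambda)-2\chi(\dS)-2Z(du).
\end{equation}

Equation \eqref{eqn:reparam} shows that $\bfD_u$ sends smooth sections of
$T_u$ to forms with values in $T_u$, at first away from $\Crit(u)$ and then
everywhere by continuity. It thus induces a Cauchy-Riemann type operator on
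$N_u$ that is asymptotic to $\bfA_z$ at each puncture. This is the
\emph{normal operator}
$$
\bfD_u^N:W^{1,p,\delta}_{\ell^N}(N_u)\oplus\pi(X_\Gamma)\to
\eE^N:=L^{p,\delta}\big(\overline{\Hom}_\CC(T\dS,N_u)\big).
$$
Combining \eqref{eqn:RR}, \eqref{eqn:X} and \eqref{eqn:degN} gives
\begin{equation}
\label{eqn:indN}
\ind\bfD_u^N=\chi(\dS)+\deg(N_u,\ell^N)+\sum_{z\in\Gamma}\mu_z(\bfc_z)
=\ind(u;\bfc)-2Z(du).
\end{equation}

\subsection{Comparing the cokernels}

\begin{prop}
\label{prop:coker}
The projection $\pi$ induces an isomorphism from $\coker\bfL$ to
$\coker\bfD_u^N$.
\end{prop}

\begin{proof}
Using a partition of unity, choose a smooth right inverse of $\pi$ that
takes $\ell^N$ into $\Lambda$ and, on the ends, takes $\pi(e)$ to $e$. Its
existence shows that $\pi$ maps $\eE$ onto $\eE^N$, and $T_u\bB$ onto the
domain of $\bfD_u^N$. Since $\pi\bfL(y,v)=\bfD_u^N\pi v$, it follows that
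$\pi(\im\bfL)=\im\bfD_u^N$. It remains to show that $\im\bfL$ contains the
kernel of $\pi:\eE\to\eE^N$, which is
$$
\eE^T:=L^{p,\delta}\big(\overline{\Hom}_\CC(T\dS,T_u)\big).
$$

Let $\eta\in\eE^T$ be smooth with compact support in
$\dS\setminus\Crit(u)$. Then $\eta=J\circ du\circ y$ for a smooth section
$y$ of $\overline{\End}_\CC(T\Sigma)$ with the same support. By
\eqref{eqn:slice},
$$
y=y_0+\lL_Yj,\qquad y_0\in T_j\tT,\quad Y\in\mathcal Y.
$$
The vector field $Y$ is smooth by (C). It is holomorphic near $\Gamma$ and
vanishes on $\Gamma$, so in cylindrical coordinates it is a constant plus a
term that is $O(e^{-2\pi|s|})$ with all derivatives. Hence
$du(Y)\in T_u\bB$, and \eqref{eqn:reparam} gives
$$
\eta=\bfL\big(y_0,-du(Y)\big).
$$
Such forms $\eta$ are dense in $\eE^T$ because $\Crit(u)$ is finite, and
$\im\bfL$ is closed because $\bfL$ is Fredholm. So $\eE^T\subset\im\bfL$.
\end{proof}

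\subsection{The criterion and the kernel bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eqn:d}, Proposition~\ref{prop:coker} and \eqref{eqn:indN},
\begin{equation}
\label{eqn:final}
d=I+\dim\coker\bfD_u^N=2Z+\dim\ker\bfD_u^N.
\end{equation}
This proves both lower bounds.

For the upper bounds we dispose of $X_\Gamma$ as in \cite{Wen10}. Let
$\bfD$ be the same differential operator as $\bfD_u^N$, but acting between
the spaces \eqref{eqn:weighted} with weights $\bfc_z$. These weights are
negative on $\Gamma_U$, so the domain of $\bfD$ contains that of
$\bfD_u^N$, and $\ker\bfD_u^N\subset\ker\bfD$. By \eqref{eqn:RR} and
\eqref{eqn:indN}, the two operators have the same index $I-2Z$. It follows
that also $\dim\coker\bfD_u^N\le\dim\coker\bfD$.

Once the weights are conjugated away, $\bfD$ has nondegenerate asymptotic
operators and its set of even punctures is $\Gamma_0(\bfc)$. By
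\eqref{eqn:cN},
$$
c(\bfD)=c_N-Z,\qquad c(\bfD)-\ind\bfD=c_N+Z-I.
$$
Corollary~\ref{cor:bounds} therefore gives
$$
\dim\ker\bfD_u^N\le K(c_N-Z,G),\qquad
\dim\coker\bfD_u^N\le K(c_N+Z-I,G).
$$
Together with \eqref{eqn:final}, these are the upper bounds in
\eqref{eqn:bound1} and \eqref{eqn:bound2}. If $I>c_N+Z$, then the second
estimate says that $\coker\bfD_u^N=0$, and $u$ is regular by
Proposition~\ref{prop:coker}.
\end{proof}

\end{document}
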